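# The exact smoothing law for nonlocal operators of order zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a symmetric nonlocal operator whose measurable kernel satisfies only the upper bound $J(x,y)\le\Lambda|x-y|^{-N}$ near the diagonal. We show that one number $\kappa$, defined by the principal eigenvalues of small balls, governs its smoothing properties: for all $1\le p<q\le\infty$, the critical time after which $e^{-tL}$ maps $L^p$ into $L^q$ is exactly $\frac N\kappa(\frac1p-\frac1q)$. In particular, a single logarithmic Sobolev inequality forces solutions to become bounded. We find the necessary and sufficient condition on the upper bound for this law to hold. For kernels comparable to $|x-y|^{-N}$ we also prove heat kernel bounds, a parabolic Harnack inequality that sets in at time $N/\kappa$, and a logarithmic modulus of continuity that cannot be improved to a Hölder modulus.

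## 1. Introduction

### Setting

Let $J\ge0$ be a symmetric measurable kernel on $\mathbb R^N$ with $\sup_x\int\min(1,|x-y|^2)J(x,y)\,dy<\infty$. Put
$$\mathcal E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,\qquad \mathcal E(f)=\mathcal E(f,f).$$
For a nonempty open set $\Omega$, let $\mathcal F_\Omega$ consist of the $f\in L^2(\mathbb R^N)$ that vanish outside $\Omega$ and have $\mathcal E(f)<\infty$. Let $L$ be the associated self-adjoint operator on $L^2(\Omega)$, and let $P_t=e^{-tL}$. This covers the Cauchy problem ($\Omega=\mathbb R^N$) and the Dirichlet problem. We write $\|\cdot\|_{p\to q}$ for operator norms, computed on $L^2\cap L^p$, and $\omega=|S^{N-1}|$.

The semigroup is called

- *strongly hypercontractive* if, for each $1<p<\infty$, $\|P_t\|_{p\to q(t)}<\infty$ for an exponent $q(t)$ that blows up in finite time;
- *supercontractive* if $\|P_t\|_{p\to q}<\infty$ for all $t>0$ and $1<p<q<\infty$;
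- *eventually ultracontractive* if $\|P_t\|_{2\to\infty}<\infty$ for some $t$, and *ultracontractive* if this holds for all $t>0$.

### Previous results

De Pablo, Lee, Quirós and Ruiz-Cases [1] proved that kernels comparable to $|x-y|^{-N}$ near the diagonal give semigroups that are strongly hypercontractive but not supercontractive. They obtained boundedness of solutions only for translation-invariant kernels; for subordinate semigroups see also [2]. Their main open question [1, §7] is whether strong hypercontractivity and eventual ultracontractivity are equivalent. They also ask about a parabolic De Giorgi–Nash–Moser theory, the role of Nash inequalities, and whether a Dirichlet condition accelerates smoothing.

For general Markov semigroups, a logarithmic Sobolev inequality gives hypercontractivity [3] but not boundedness [4]. The standard Nash criterion for boundedness [5] needs an integrability condition that fails at order zero. Hypercontractivity and eventual ultracontractivity are known to be equivalent in a different setting, that of certain ground-state transformed nonlocal Schrödinger semigroups [6].

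At order zero, elliptic boundedness and continuity for measurable kernels are due to Kassmann–Mimica [7] and Jarohs–Kassmann–Weth [8]. An elliptic Harnack inequality for the logarithmic Laplacian is proved in [9], and translation-invariant heat kernel estimates in [10]. The heat kernel theory for measurable kernels [11, 12] requires positive order.

### New results

Let $\ell:(0,1]\to[1,\infty)$ be nonincreasing. Consider the conditions
$$J(x,y)\le \frac{\ell(|x-y|)}{|x-y|^{N}}\ \text{ for }|x-y|\le1,\qquad J\text{ is bounded on }\{|x-y|>1\},\tag{U}$$
$$\int_0^{1/2}\frac{\ell(r)}{r\log^2(1/r)}\,dr<\infty.\tag{D}$$
The main case is constant $\ell$. No lower bound on $J$ is assumed. Let $\lambda_1(U)=\inf\{\mathcal E(f):f\in\mathcal F_U,\ \|f\|_2=1\}$, with $\lambda_1(\emptyset)=\infty$, and define
$$\kappa=\liminf_{r\to0}\ \inf_{z\in\mathbb R^N}\frac{\lambda_1(\Omega\cap B_r(z))}{\log(1/r)}\in[0,\infty].$$

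**Theorem 1 (exact smoothing law).** *Assume (U) and (D). For all $t>0$ and $1\le p<q\le\infty$,*
$$\|P_t\|_{p\to q}<\infty\ \text{ if }\ \kappa t>N\Big(\frac1p-\frac1q\Big),\qquad \|P_t\|_{p\to q}=\infty\ \text{ if }\ \kappa t<N\Big(\frac1p-\frac1q\Big).$$
*Moreover, consider the following inequalities for $f\in\mathcal F_\Omega\cap L^1$ with $\|f\|_2=1$:*
$$\int f^2\log f^2\le D\,\mathcal E(f)+C,\tag{LS}$$
$$-2\log\|f\|_1\le D\,\mathcal E(f)+C.\tag{Nash}$$
*Each holds for some $C$ if $D>N/\kappa$, and for no $C$ if $0<D<N/\kappa$.*

Thus, under (U) and (D), the following are equivalent: $\kappa>0$; (LS); (Nash); finiteness of $\|P_t\|_{p\to q}$ for one $t$ and one pair $p<q$; strong hypercontractivity; eventual ultracontractivity. Likewise, supercontractivity and ultracontractivity are both equivalent to $\kappa=\infty$. We make no claim at the critical time, where the answer depends on $p,q$ already for $\log(I-\Delta)$.

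Condition (D) is the exact threshold for the question of [1].

**Theorem 2 (sharpness).** *Let $\Omega=\mathbb R^N$.*

*(a) If $\ell$ violates (D), there is a kernel satisfying (U) whose semigroup is supercontractive, and a datum $W\in\bigcap_{p<\infty}L^p$ such that $P_tW$ is unbounded for every $t$.*

*(b) There is a translation-invariant kernel whose semigroup is supercontractive but not eventually ultracontractive.*

Part (b) is contrary to the expectation expressed in [1].

For the last theorem, let $\Omega=\mathbb R^N$ and $\mathcal F=\mathcal F_{\mathbb R^N}$. Assume, with $0<\lambda\le1\le\Lambda$, that
$$\frac{\lambda}{|x-y|^N}\le J\le\frac{\Lambda}{|x-y|^N}\ \ (|x-y|\le1),\qquad J\le\Lambda\ \ (|x-y|>1),\qquad \int_{|x-y|>1}J\,dy\le\Lambda.\tag{E}$$
Then $\lambda\omega\le\kappa\le\Lambda\omega$; see Remark 7. A *weak solution* in $(0,T)\times U$ is a function $u$ that lies, up to an additive constant, in $C([0,T];L^2)\cap L^2(0,T;\mathcal F)$, and satisfies $\frac d{dt}\langle u,\varphi\rangle+\mathcal E(u,\varphi)=0$ for all $\varphi\in\mathcal F$ with compact support in $U$.

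**Theorem 3 (De Giorgi–Nash–Moser theory).** *Assume (E) and let $T<\infty$.*

*(a) $P_t$ has a kernel $p_t$. For $0<a<\kappa$ there are $c,C>0$ such that, for $0<t\le T$ and almost all $x,y$,*
$$p_t(x,y)\le Ct\,(1+|x-y|^{at-N}),\qquad p_t(x,y)\ge ct\,|x-y|^{\Lambda\omega t-N}\ \text{ if }|x-y|\le\tfrac12 .$$

*(b) Suppose also that $\min(J(x,y),1)\le\Lambda'J(x',y)$ whenever $|x-x'|\le\frac14$ and $y\ne x'$. Let $\varepsilon>0$. There is $C$, independent of $x_0$, such that every weak solution in $(0,T)\times B_1(x_0)$ that is nonnegative on $(0,T)\times\mathbb R^N$ satisfies*
$$\operatorname*{ess\,sup}_{B_{1/8}(x_0)}u(t_1)\le C\operatorname*{ess\,inf}_{B_{1/8}(x_0)}u(t_2)\qquad\text{for }\ N/\kappa+\varepsilon\le t_1\le t_2\le T.$$
*No such inequality holds for any $t_1<N/\kappa$.*

*(c) There are $\beta,C>0$, depending only on $N,\lambda,\Lambda$, such that every weak solution in $(0,T)\times B_1(x_0)$ with $|u|\le1$ on $(0,T)\times\mathbb R^N$ has a version satisfying*
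$$|u(t,x)-u(s,y)|\le C\left(\frac{|t-s|+1/\log(1/|x-y|)}{\min(s,t,1)}\right)^{\beta},\qquad x,y\in B_{1/4}(x_0).$$

*(d) There are kernels satisfying (E), with ratio to the kernel of $\log(I-\Delta)$ arbitrarily close to $1$, for which the following holds. For every nonzero $u_0\in L^2$ and every $t>N/(2\kappa)$, the function $P_tu_0$ is not locally Hölder continuous, or even locally Dini continuous, on $\mathbb R^N$.*

The extra assumption in (b) concerns only long jumps. It holds for all kernels globally comparable to that of $\log(I-\Delta)$. By Theorem 1 and (c), solutions with $L^p$ data are bounded and continuous for $t>N/(p\kappa)$. By (d), the gain of differentiability found in [1] for translation-invariant kernels fails for measurable ones.

### Method

We kill the jump process at its first jump longer than $e^{-k}$, as in Meyer's decomposition (see [13]). The killed semigroup decays in $L^2$ at rate about $\kappa k$. The difficulty is to obtain the same rate in $L^1$. The usual proof that spectral bounds do not depend on $p$ [14] uses ultracontractivity, which is what we want to prove. The new step, Proposition 6, is an induction over scales in which scale $k$ costs a time delay of about $\ell(e^{-k})/k^2$. Condition (D) says that the total delay is finite.

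## 2. Killing the long jumps

In this section we assume (U) with $\ell(r)=O(\log(1/r))$ as $r\to0$. Write $r_k=e^{-k}$ and $\gamma=\frac1p-\frac1q$. Define
$$J_k=J\,\mathbf 1_{|x-y|>r_k},\qquad K_k=J_{k+1}-J_k,\qquad V_k(x)=\int_{\mathbb R^N}J_k(x,y)\,dy.$$
We identify kernels with integral operators on $\Omega$. By Schur's test, $J_k$ is bounded on every $L^p$. The operator $L+J_k$ has the Markovian form
$$\mathcal E_k(f)=\frac12\iint_{|x-y|\le r_k}(f(x)-f(y))^2J+\int V_kf^2,\qquad f\in\mathcal F_\Omega .$$
So $S^k_t=e^{-t(L+J_k)}$ is positive and contractive on every $L^p$. Let $\mu_k$ be the bottom of the spectrum of $L+J_k$. Duhamel's formula gives
$$S^k_t-S^{k+1}_t=\int_0^tS^k_{t-s}K_kS^{k+1}_s\,ds,\qquad P_t-S^k_t=\int_0^tP_{t-s}J_kS^k_s\,ds.\tag{1}$$
In particular $0\le S_t^{k+1}\le S_t^k\le P_t$ on nonnegative functions. If $\mu_k\to\infty$, then for $t>0$ and any $k_*$,
$$P_t=(P_t-S^{k_*}_t)+\sum_{k\ge k_*}(S^k_t-S^{k+1}_t)\tag{2}$$
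in the operator norm of $L^2$.

Put $\ell_k=\sum_{i\ge0}2^{-i}\ell(r_{k+i+1})$, a nondecreasing sequence. By (U),
$$K_k(x,y)\le C\ell_kr_k^{-N}\mathbf 1_{|x-y|\le r_k},\qquad \int_{|x-y|\le r_k}|x-y|\,J(x,y)\,dy\le\omega\ell_kr_k.\tag{3}$$
Young's inequality gives $\|K_k\|_{p\to q}\le C\ell_ke^{kN\gamma}$. Also $\|J_{k_*}\|_{p\to q}<\infty$, because this kernel is bounded and has bounded row integrals. So, if $\mu_k\to\infty$,
$$\|P_t\|_{p\to q}\le C_{k_*}t+C\sum_{k\ge k_*}\ell_ke^{kN\gamma}\int_0^t\|S^k_{t-s}\|_{q\to q}\|S^k_s\|_{p\to p}\,ds.\tag{4}$$

The next two lemmas adapt the IMS localization formula and Davies' exponential weights [15].

**Lemma 4.** $\mu_k\ge\inf_z\lambda_1(\Omega\cap B_{r_k}(z))-C\ell_k$.

*Proof.* Fix $0\le\chi\in C_c^\infty(B_{1/2})$ with $\|\chi\|_2=1$. Set
$$\chi_z(x)=r_k^{-N/2}\chi((x-z)/r_k),\qquad \vartheta(x,y)=\int\chi_z(x)\chi_z(y)\,dz.$$
Then $\vartheta=0$ for $|x-y|>r_k$, and $0\le1-\vartheta\le C|x-y|/r_k$. Moreover,
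$$\int\big(\chi_z(x)f(x)-\chi_z(y)f(y)\big)^2dz=(f(x)-f(y))^2+2(1-\vartheta(x,y))f(x)f(y).$$
Integrate against $J/2$, and use (3) and Schur's test:
$$\int\mathcal E(\chi_zf)\,dz=\mathcal E_k(f)+\iint_{|x-y|\le r_k}(1-\vartheta)f(x)f(y)J\le\mathcal E_k(f)+C\ell_k\|f\|_2^2 .$$
Since $\chi_zf$ vanishes outside $\Omega\cap B_{r_k}(z)$ and $\int\|\chi_zf\|_2^2\,dz=\|f\|_2^2$, the lemma follows. ∎

**Lemma 5.** *(i) Let $\phi$ be bounded, with Lipschitz constant at most $1/r_k$. If $\|S^k_t\|_{p\to p}\le Me^{-\mu t}$ for all $t\ge0$, then*
$$\|e^\phi S^k_te^{-\phi}\|_{p\to p}\le Me^{-(\mu-CM\ell_k)t}.$$
*(ii) If $g\in L^2(\Omega)$ is supported in a ball of radius $\rho\ge r_k$, then*
$$\|S^k_tg\|_1\le C\rho^{N/2}e^{-(\mu_k-C\ell_k)t}\|g\|_2.$$

*Proof.* Multiplication by $e^{\pm\phi}$ preserves $\mathcal F_\Omega$. Expanding the products gives
$$\mathcal E_k(e^{-\phi}f,e^\phi g)=\mathcal E_k(f,g)+\langle Rf,g\rangle,\qquad R(x,y)=(1-e^{\phi(x)-\phi(y)})J(x,y)\mathbf 1_{|x-y|\le r_k}.$$
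Hence $e^\phi S_t^ke^{-\phi}=e^{-t(L+J_k+R)}$. By (3) and Schur's test, $\|R\|_{p\to p}\le C\ell_k$. The Dyson series for this bounded perturbation proves (i).

For (ii), let $z$ be the centre of the ball. Apply (i) with $p=2$, $M=1$ and $\phi=\min(|x-z|/\rho,n)$, and let $n\to\infty$. Conclude by Cauchy–Schwarz, using $\|e^{-|x-z|/\rho}\|_2=C\rho^{N/2}$. ∎

## 3. Proof of Theorem 1

Condition (D) is equivalent to $\sum\ell(r_k)/k^2<\infty$. By monotonicity it implies $\ell(r)=o(\log(1/r))$, so Section 2 applies. Since $k+i+1\le(i+2)k$, it also implies
$$\sum_{k\ge1}\ell_k/k^2<\infty,\qquad \ell_k=o(k).$$

**Proposition 6.** *Assume (U) and (D), and let $0<a<\kappa$. There are $k_*$ and $C$ such that, for all $k\ge k_*$, $t\ge0$ and $1\le p\le\infty$,*
$$\|S^k_t\|_{p\to p}\le e^{-ak(t-\tau_k)},\qquad \tau_k=C\sum_{j\ge k}\frac{\ell_j}{j^2}.$$

*Proof.* By symmetry and interpolation, it suffices to treat $p=1$. Fix $b\in(a,\kappa)$. By Lemma 4 and $\ell_k=o(k)$, there is $k_*\ge1$ such that the rate $\mu_k-C\ell_k$ in Lemma 5(ii) is at least $bk$ for $k\ge k_*$.

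The function $K_k(\cdot,y)$ is supported in a ball of radius $r_k$, and its $L^2$ norm is at most $C\ell_kr_k^{-N/2}$. Lemma 5(ii) and Minkowski's inequality therefore give
$$\|S^k_tK_k\|_{1\to1}\le C_1\ell_ke^{-bkt}\qquad(k\ge k_*).\tag{5}$$

Fix $f\in C_c(\Omega)$ with $\|f\|_1=1$, and let $\sigma_k(t)=\|S^k_tf\|_1\le1$. Say that level $k$ *has delay* $\tau\ge0$ if
$$\sigma_k(t)\le e^{-ak(t-\tau)}\quad\text{for all }t\ge0.$$

Suppose that level $k+1$ has delay $\tau$, where $k\ge k_*$. Then $\sigma_{k+1}(t)\le e^{-ak(t-\tau)}$ for all $t\ge0$. For $t\ge\tau$ this follows from the assumption, and for $t<\tau$ it follows from $\sigma_{k+1}\le1$. By (1) and (5),
$$\sigma_k(t)\le\sigma_{k+1}(t)+C_1\ell_k\int_0^te^{-bk(t-s)}\sigma_{k+1}(s)\,ds\le e^{-ak(t-\tau)}\Big(1+\frac{C_1\ell_k}{(b-a)k}\Big).$$
Since $1+x\le e^x$, level $k$ has delay $\tau+\delta_k$, where
$$\delta_k=\frac{C_1\ell_k}{a(b-a)k^2}.$$

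To start the induction, apply Lemma 5(ii) to $f$, using a fixed ball of radius at least $1$. This gives $\sigma_m(t)\le C_fe^{-amt}$ for all $m\ge k_*$, with $C_f\ge1$ independent of $m$. So level $m$ has delay $(\log C_f)/(am)$.

Descending from $m$ to $k$ and letting $m\to\infty$, we find that level $k$ has delay $\sum_{j\ge k}\delta_j$. This number does not depend on $f$, and density finishes the proof. ∎

**Boundedness.** Let $\kappa t>N\gamma$, and choose $a<\kappa$ with $at>N\gamma$. By Proposition 6, the $k$th term of (4) is at most
$$Ct\,\ell_k\exp\big(k(N\gamma-at+2a\tau_k)\big).$$
The series converges because $\tau_k\to0$ and $\ell_k=o(k)$.

**The remaining assertions.** We use a classical interpolation argument (compare [4, 15]). Suppose that $\|P_t\|_{p\to q}=M<\infty$. By duality and Riesz–Thorin, $\|P_t\|_{s\to s'}\le M$ for $s=2/(1+\gamma)$. Hence $\|P_{t/2}\|_{s\to2}^2\le M$.

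Apply Stein interpolation to $e^{-ztL/2}$ on $0\le\operatorname{Re}z\le1$, and Jensen's inequality to the spectral measure of $f$. For $f\in\mathcal F_\Omega\cap L^1$ with $\|f\|_2=1$ and $0\le\theta\le1$, we get
$$e^{-\theta t\mathcal E(f)}\le\|P_{\theta t/2}f\|_2^2\le M^\theta\|f\|^2_{2/(1+\theta\gamma)}.$$
Equality holds at $\theta=0$. Taking logarithms and right derivatives there gives
$$\gamma\int f^2\log f^2\le t\,\mathcal E(f)+\log M.$$
Thus (LS) holds with $D=t/\gamma$.

Jensen's inequality for the measure $f^2dx$ gives $-2\log\|f\|_1\le\int f^2\log f^2$. So (LS) implies (Nash) with the same $D$. If $f$ vanishes outside $B_r(z)$, then $\|f\|_1^2\le|B_r|$. So (Nash) implies $\kappa\ge N/D$.

It follows that $\|P_t\|_{p\to q}<\infty$ forces $\kappa t\ge N\gamma$, and that both inequalities fail for $D<N/\kappa$. If $D>N/\kappa$, we have shown that $\|P_D\|_{1\to\infty}<\infty$, so both inequalities hold. ∎

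**Remark 7 (the value of $\kappa$).** If $f$ is supported in a ball of radius $r_k/2$, then $\mathcal E(f)=\mathcal E_k(f)\ge\int V_kf^2$. So $J\ge\lambda|x-y|^{-N}$ near the diagonal implies $\kappa\ge\lambda\omega$. If $J\le\Lambda|x-y|^{-N}$ near the diagonal, the functions of Lemma 4 satisfy $\mathcal E(\chi_z)\le\Lambda\omega k+C$, so $\kappa\le\Lambda\omega$.

For $\log(I-\Delta)$ one has $|x-y|^NJ\to2/\omega$ at the diagonal [1, §4]. Hence $\kappa=2$ on every $\Omega$: a Dirichlet condition changes none of the critical times.

**Remark 8 (unbounded long jumps).** For constant $\ell$, the second condition in (U) can be dropped from Theorem 1. In this case $k\tau_k$ is bounded. For $0<a<a'<\kappa$, summing the series in (2) gives
$$\|S_t^{k_*}\|_{p\to q}\le Ct\sum_{k\ge1}e^{-(a'-a)kt}\le C'$$
whenever $N\gamma\le at$, uniformly in $t,p,q$. Expand $P_t$ in the Dyson series of $S^{k_*}$ and $J_{k_*}$. Distribute the gain $\gamma$ among the factors $S^{k_*}$ in proportion to their times. This yields $\|P_t\|_{p\to q}\le Ce^{Ct}$, using only that $J_{k_*}$ is bounded on each $L^p$.

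**Remark 9 (a lower bound alone).** Suppose only that $J\ge\lambda|x-y|^{-N}$ for $|x-y|\le1$. Then $\|P_t\|_{p\to q}<\infty$ whenever $\lambda\omega t>N\gamma$, including $q=\infty$. To see this, redefine $J_k=\lambda|x-y|^{-N}\mathbf 1_{r_k<|x-y|\le1}$. Then $L+J_k-\lambda\omega k$ is the operator with kernel $J-J_k\ge0$, so $\|S^k_t\|_{p\to p}\le e^{-\lambda\omega kt}$. Now sum (2) with $k_*=0$. For symmetrization results under lower bounds of this kind, see [16].

## 4. Proof of Theorem 2

### Part (a)

We build a chain of shells around the origin. The outward jump rates will be large enough for supercontractivity, but the mean waiting times will have infinite sum.

**Parameters.** The function $\min(\ell(r),\log(e/r))$ also violates (D). Otherwise it would be $o(\log(1/r))$, and hence equal to $\ell$ near $0$. So we may assume $\ell(r)\le\log(e/r)$. Necessarily $\ell(0+)=\infty$.

Put $b(k)=2^{-N}\ell(r_{k-1})\le k$. The failure of (D) gives $\sum_i2^{-i}b(2^i)=\infty$. Choose a positive nondecreasing $g\le b$ that tends to infinity so slowly that
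$$\sum_i\frac{b(2^i)}{2^i\,g(2^{i+2})^2}=\infty.\tag{6}$$
Choose an integer $k_0\ge1$ with $g(k_0)\ge1$, and define
$$h_n=\lceil k_ng(k_n)/b(k_n)\rceil,\qquad k_{n+1}=k_n+h_n,\qquad q_n=\omega\,b(k_n)h_n.$$
Then $k_{n+1}\le2k_n$ and $\omega k_ng(k_n)\le q_n\le2\omega k_ng(k_n)$.

We claim that
$$\sum_n1/q_n=\infty.\tag{7}$$
For large $i$, the intervals $[k_n,k_{n+1})$ with $2^i\le k_n<2^{i+2}$ cover $[2^{i+1},2^{i+2})$. Each has length at most $2^{i+3}g(2^{i+2})/b(2^i)$, so there are at least $b(2^i)/(4g(2^{i+2}))$ of them. Each satisfies $1/q_n\ge c\,2^{-i}/g(2^{i+2})$. Every $n$ occurs for at most two values of $i$, so (6) gives (7).

**The kernel.** Let $E_{-1}=\{|x|>r_{k_0}\}$, and $E_n=\{r_{k_{n+1}}<|x|\le r_{k_n}\}$ for $n\ge0$. Define

- $J(x,y)=\ell(|x-y|)|x-y|^{-N}$ if $x,y$ lie in the same $E_n$ and $|x-y|\le1$;
- $J(x,y)=J(y,x)=b(k_n)|x|^{-N}$ if $x\in E_n$, $y\in E_{n+1}$ and $n\ge0$;
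- $J=0$ otherwise.

In the second case $|x-y|\le2|x|\le r_{k_n-1}$, so (U) holds. For $n\ge0$,
$$\int_{E_n}J(x,y)\,dx=q_n\quad(y\in E_{n+1}),\qquad \int_{E_{n+1}}J(x,y)\,dy\le\omega\, b(k_n)\quad(x\in E_n).\tag{8}$$

**Supercontractivity.** Apply $(f(x)-f(y))^2\ge\frac12f(y)^2-f(x)^2$ on $E_n\times E_{n+1}$, sum over $0\le n\le m$, and let $m\to\infty$. By (8),
$$\mathcal E(f)\ge\int Hf^2,\qquad H=\tfrac12q_{n-1}-\omega\, b(k_n)\ \text{ on }E_n\quad(n\ge0).$$
Here $q_{-1}=0$, and $H=0$ on $E_{-1}$. The function $H$ is bounded below, and $H|_{E_n}/k_n\to\infty$.

If $x\in E_n$ and $\rho\le r_{k_n}/10$, a fixed fraction of the sphere $\partial B_\rho(x)$ lies in $E_n$. Indeed, use the directions $\theta$ with $\theta\cdot x\ge0$ when $|x|\le\frac23r_{k_n}$, and those with $\theta\cdot x\le-|x|/2$ otherwise. For $E_{-1}$, the outward directions work for every $\rho$. Hence
$$V_k\ge c\,(k/2-3)\,\ell(r_{k/2})\quad\text{on }E_{-1}\text{ and on every }E_n\text{ with }k_n\le k/2 .$$
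Together these bounds give $\operatorname{ess\,inf}(H+V_k)/k\to\infty$.

Since $\mathcal E(f)\le2\mathcal E_k(f)$ and $\int V_kf^2\le\mathcal E_k(f)$, we have $3\mathcal E_k(f)\ge\int(H+V_k)f^2$. Thus $\mu_k/k\to\infty$. For $1<p<\infty$, interpolation gives $\|S^k_t\|_{p\to p}\le e^{-c_p\mu_kt}$ with $c_p>0$. So (4) converges for all $t>0$ and $1<p<q<\infty$.

**An unbounded solution.** Let $w_n=\sum_{0\le j<n}1/q_j$. Set $W=w_n$ on $E_n$ and $W=0$ on $E_{-1}$. Then $W$ is unbounded by (7). It lies in every $L^p$ with $p<\infty$, because $W\le C\log_+(1/|x|)$.

Let $W_m=\min(W,w_m)$. The product $(W_m(x)-W_m(y))J(x,y)$ vanishes except on finitely many pairs of adjacent shells, where $J$ is bounded. So $W_m$ belongs to the domain of $L$, and (8) gives $LW_m\le1$. Therefore
$$P_tW\ge P_tW_m=W_m-\int_0^tP_sLW_m\,ds\ge W_m-t .$$
Letting $m\to\infty$ gives $P_tW\ge W-t$. ∎

**Remark 10.** With $\ell\equiv1$ and $k_n=2^n$, the same construction and estimates give $\mu_k\ge ck$ for large $k$. Then $\kappa>0$, and Theorem 1 gives eventual ultracontractivity. Yet each $V_k$ vanishes near the origin. So Theorem 1 yields boundedness for kernels that dominate no nonzero translation-invariant kernel.

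### Part (b)

We use two results of Gross [3].

1. If (LS) holds for every $D>0$, with $C=C(D)$, then $P_t$ is supercontractive.
2. On a countable product of fair bits, with $\sigma_i$ the flip of bit $i$,
$$\mathbb E[f^2\log f^2]-\mathbb Ef^2\log\mathbb Ef^2\le\tfrac12\sum_i\mathbb E(f-f\circ\sigma_i)^2.$$

Let $c_n=\sqrt{\log(n+1)}$ and $\varepsilon_n=\exp(-e^{n^4})$. Define
$$m(\xi)=\sum_{n\ge1}\sum_{j=1}^Nc_n\big(1-e^{-\varepsilon_n|\xi|^2}\cos(2^{-n}\xi_j)\big).$$
This is the symbol of a translation-invariant Lévy kernel, namely a sum of Gaussians centred at the points $\pm2^{-n}e_j$. Let $m_0$ be the same sum with every $\varepsilon_n$ replaced by $0$. Termwise, $m\ge m_0/2$. Hence
$$\mathcal E(f)\ge\tfrac14\sum_{n,j}c_n\|f(\cdot+2^{-n}e_j)-f\|_2^2 .$$

On a dyadic cube of side $2^{-n_0}$, the binary digits of index $n>n_0$ are independent fair bits. Flipping one moves the point by $\pm2^{-n}e_j$. Apply result 2 on each cube and sum. For $\|f\|_2=1$ this gives
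$$\int f^2\log f^2\le\frac4{c_{n_0}}\mathcal E(f)+n_0N\log2 .$$
By result 1, $P_t$ is supercontractive.

Now let $i$ be large and $|\xi-2\pi2^ie_1|\le1$. By periodicity of the cosine,
$$m_0(\xi)\le C+C\sum_{n>i}c_n4^{i-n}\le C\sqrt{\log i}.$$
Also $m-m_0\le N\sum_nc_n\min(1,\varepsilon_n|\xi|^2)$, and $|\xi|^2\le e^{2i}$. The terms with $n^4<\log(4i)$ contribute $O(\sqrt{\log i})$. The others satisfy $\varepsilon_n|\xi|^2\le\varepsilon_n^{1/2}$ and contribute $O(1)$.

So $m\le C\sqrt{\log i}$ on the $i$th of infinitely many disjoint unit balls. It follows that $\int e^{-2tm}\,d\xi=\infty$ for every $t$. By Plancherel, $\|P_t\|_{2\to\infty}=\infty$ for every $t$. ∎

## 5. Proof of Theorem 3

Here $\ell\equiv\Lambda$. In (a) and (b), constants may depend on $J$, $T$, $a$ and $\varepsilon$.

### Heat kernel bounds

**Upper bound.** Fix $a'\in(a,\kappa)$. Since $k\tau_k$ is bounded, Proposition 6 gives $\|S^k_t\|_{p\to p}\le Me^{-a'kt}$ for $k\ge k_*$. Use (1), (3) and Lemma 5(i) with $p=1$ and $p=\infty$. For every $\phi$ as in that lemma, we obtain
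$$\|e^\phi(S^k_t-S^{k+1}_t)e^{-\phi}\|_{1\to\infty}\le Ct\,r_k^{a't-N}.$$
Take $\phi=\min(|\cdot-z|/r_k,n)$ with $z\in\mathbb Q^N$ and $n\in\mathbb N$. It follows that $S^k_t-S^{k+1}_t$ has a nonnegative kernel bounded by $Ct\,r_k^{a't-N}e^{-d/r_k}$, where $d=|x-y|$. The first term in (2) has a kernel bounded by $Ct$. Thus $p_t$ exists, and
$$p_t(x,y)\le Ct\Big(1+\sum_{k\ge0}r_k^{a't-N}e^{-d/r_k}\Big).$$

For $d\ge1$ the sum is bounded. For $d<1$ it is at most $C\sum_{r_k\ge d}r_k^{a't-N}$. If $a't\le N/2$, this geometric sum is at most $Cd^{a't-N}\le Cd^{at-N}$. If $a't>N/2$, then $(a'-a)t$ is bounded below, and we sum the bounds
$$r_k^{a't-N}\le(1+d^{at-N})\,r_k^{(a'-a)t}.$$
This proves the upper bound.

**Lower bound.** Let $0<d=|x_1-x_2|\le\frac12$. For $i=1,2$, take $0\le\eta_i\le1$ equal to $1$ on $B_{d/8}(x_i)$, vanishing outside $B_{d/4}(x_i)$, and with Lipschitz constant $8/d$. Choose $k$ with $\delta d/e<r_k\le\delta d$, where $\delta<\frac12$ is fixed below. Then
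$$J_k(x,y)\ge cd^{-N}\eta_1(x)\eta_2(y).$$

Let $Q_s$ be the Markov semigroup of the kernel $J-J_k$. By (3), its generator applied to $\eta_i$ is bounded by $C\delta$. So $Q_s\eta_i\ge\eta_i-C\delta s$. Fix $\delta$ with $C\delta T\le\frac12$.

Since $V_k\le v:=\Lambda\omega k+\Lambda$, we have $S^k_s\eta_i\ge e^{-vs}Q_s\eta_i\ge\frac12e^{-vs}$ on $B_{d/8}(x_i)$. By (1), $P_t\ge\int_0^tS^k_{t-s}J_kS^k_s\,ds$ on nonnegative functions. Hence
$$p_t\ge ct\,d^{-N}e^{-vt}\ge c't\,d^{\Lambda\omega t-N}$$
almost everywhere on $B_{d/8}(x_1)\times B_{d/8}(x_2)$. A countable covering completes the proof of (a). ∎

### A weak Harnack inequality

**Lemma 11.** *Let $0<\rho\le\frac14$. Let $v$ be a weak solution in $(s_1,s_2)\times B_{2\rho}$ that is nonnegative there. Let $m_\pm\ge0$ be bounded measurable functions of time such that, for $x\in B_\rho$,*
$$m_+(t)\le\int v_+(t,y)\min(J(x,y),\rho^{-N})\,dy,\qquad m_-(t)\ge\int v_-(t,y)J(x,y)\,dy .$$
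*Then, with $C=C(N,\lambda,\Lambda)$,*
$$v(t)\ge\frac14\int_{s_1}^t\rho^{C(t-s)}m_+(s)\,ds-\int_{s_1}^tm_-(s)\,ds\quad\text{a.e. on }B_{\rho/2}.$$

*Proof.* Let $J^\circ=\frac12\min(J,\rho^{-N})$ and $\mathcal E^*(f,\varphi)=\mathcal E(f,\varphi)+\langle J^\circ f,\varphi\rangle$. This form has jump kernel $J-J^\circ\ge J/2$ and killing rate $\int J^\circ dy\le C\log(1/\rho)$.

Let $\zeta=(1-|x|/\rho)_+$. For $x\in B_\rho$, we have $\zeta(x)-\zeta(y)\le\min(\zeta(x),|x-y|/\rho)$. If $\zeta(x)\le\frac14$, we also have $\zeta(x)-\zeta(y)\le-\frac14$ for $y\in B_{\rho/2}$. So, by (E),
$$(L+J^\circ)\zeta\le C\zeta\log\frac1{\rho\zeta}-c\,\mathbf 1_{\zeta\le1/4}\le\nu\zeta\quad\text{on }B_\rho,\qquad \nu=C'\log\frac1\rho .$$
The last inequality holds because $C\zeta\log(1/\zeta)\le c$ for small $\zeta$, while $\log(1/\zeta)$ is bounded elsewhere.

Let $g$ solve $g'+\nu g=m_+/2$ with $g(s_1)=0$. Put
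$$\psi=g\zeta-v_+,\qquad\varphi=\Big(\psi-\int_{s_1}^tm_-\Big)_+ .$$
Then $\varphi$ vanishes outside $B_\rho$ and at time $s_1$. Testing the equation with $\varphi$, justified as usual by Steklov averages, gives
$$\frac12\frac d{dt}\|\varphi\|_2^2=\langle g'\zeta-m_-,\varphi\rangle+\mathcal E^*(v_+,\varphi)-\langle J^\circ v_+,\varphi\rangle-\mathcal E(v_-,\varphi).$$

We estimate the last three terms. The function $\varphi$ is a nondecreasing function of $\psi$ and vanishes where $\psi\le0$. So $\mathcal E^*(\psi,\varphi)\ge0$, and therefore $\mathcal E^*(v_+,\varphi)\le\nu g\langle\zeta,\varphi\rangle$. Next, $J^\circ v_+\ge m_+/2$ on $B_\rho$. Finally,
$$-\mathcal E(v_-,\varphi)=\iint\varphi(x)v_-(y)J(x,y)\le m_-\int\varphi.$$
Hence $\frac12\frac d{dt}\|\varphi\|_2^2\le\frac{m_+}2\langle\zeta-1,\varphi\rangle\le0$, and $\varphi=0$. Since $\zeta\ge\frac12$ on $B_{\rho/2}$, the lemma follows. ∎

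### The Harnack inequality

Take $x_0=0$. Put $w(y)=\min(J(0,y),1)$ and $M(s)=\int u(s,y)w(y)\,dy$. By hypothesis, $\min(J(x,y),1)$ is comparable to $w(y)$ for $x\in B_{1/4}$. Also $w\ge\lambda$ a.e. on $B_1$. We compare $u$ with $\int M$; time-integrated tails play a similar role at positive order in [17].

Lemma 11, with $\rho=\frac14$, $m_+=cM$ and $m_-=0$, gives
$$u(t)\ge c\int_0^tM(s)\,ds\quad\text{on }B_{1/8}.\tag{9}$$

For the reverse bound, take a Lipschitz cutoff $0\le\eta\le1$, equal to $1$ on $B_{1/5}$ and vanishing outside $B_{1/4}$. Expanding $\mathcal E(\eta u,\varphi)-\mathcal E(u,\eta\varphi)$ shows that, weakly on $\mathbb R^N$,
$$(\partial_t+L)(\eta u)=\int(\eta(x)-\eta(y))u(t,y)J(x,y)\,dy\le F(t,x):=\int(\eta(x)-\eta(y))_+u(t,y)J(x,y)\,dy .$$
The function $F(t)$ vanishes outside $B_{1/4}$. On $B_{1/6}$ it is at most $CM(t)$, since only $|x-y|\ge\frac1{30}$ contributes. Also $\|F(t)\|_1\le CM(t)$, since $\int(\eta(x)-\eta(y))_+J(x,y)\,dx\le Cw(y)$.

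By (a), $p_t(x,y)\le C$ when $|x-y|\ge\frac1{24}$. Splitting $F$ into its parts inside and outside $B_{1/6}$, we get $P_{t-\sigma}F(\sigma)\le CM(\sigma)$ on $B_{1/8}$. Duhamel's formula now gives, on $B_{1/8}$,
$$u(t)\le C\|P_{t-s}\|_{1\to\infty}M(s)+C\int_s^tM(\sigma)\,d\sigma .$$
If $t\ge N/\kappa+\varepsilon$ and $0<s<\varepsilon/2$, the operator norm is uniformly bounded by Theorem 1. Averaging over $s$ yields $u(t)\le C\int_0^tM$ on $B_{1/8}$. Together with (9), this is the Harnack inequality.

Conversely, suppose the inequality holds for some $t_1,t_2$, uniformly in $x_0$. Apply it to $u=P_tf$ with $0\le f\in L^1\cap L^2$. Then
$$\|P_{t_1}f\|_\infty\le C\|P_{t_2}f\|_1\le C\|f\|_1.$$
By Theorem 1, $t_1\ge N/\kappa$. This proves (b). ∎

### Continuity

We follow Silvestre's oscillation scheme [18], on the intrinsic scales of [7]. Normalize so that $0\le u\le1$. Fix $t_0\in(0,T]$ and a point of $B_{1/4}(x_0)$, which we take as the origin. Put
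$$k_n=3^n\max(3,1/t_0),\qquad I_n=(t_0-1/k_n,t_0],\qquad Z_n=I_n\times B_{r_{k_n}}.$$
We find $\theta\in(\frac12,1)$, depending only on $N,\lambda,\Lambda$, and nested intervals $[\alpha_n,\alpha_n+\theta^n]$ that contain the essential range of $u$ on $Z_n$. Start with $\alpha_0=0$.

Suppose the intervals are constructed up to index $n$. Let $k=k_n$, $\rho=r_{2k}$ and $v=\theta^{-n}(u-\alpha_n)$. Both $v$ and $1-v$ take values in $[0,1]$ on $Z_n$. Their negative parts are at most $\theta^{-j}-1$ on $Z_{n-j}$, and at most $\theta^{-n}-1$ everywhere.

For $x\in B_\rho$ and $i\le n$ we have $\int_{|y|\ge r_{k_i}}J(x,y)\,dy\le Ck_i$. So, for either function, Lemma 11 applies on $I_n$ with
$$m_-=\delta(\theta)k,\qquad\delta(\theta)=C\sum_{j\ge1}3^{-j}(\theta^{-j}-1).$$
Note that $\delta(\theta)\to0$ as $\theta\to1$. For $v$ we may take
$$m_+(t)=c\int_{2\rho<|y|<r_k}v(t,y)|y|^{-N}dy,$$
and similarly for $1-v$.

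These two choices of $m_+$ sum to at least $c\omega k/2$, and the first half of $I_n$ has length $1/(2k)$. Replacing $v$ by $1-v$ if necessary, the integral of $m_+$ over that half is at least $c\omega/8$. Also $\rho^{C(t-s)}\ge e^{-2C}$ for $s\le t$ in $I_n$. Since $Z_{n+1}$ lies in the product of the second half of $I_n$ with $B_{\rho/2}$, Lemma 11 gives
$$v\ge c_1-\delta(\theta)\quad\text{on }Z_{n+1},$$
with $c_1>0$ independent of $\theta$ and $n$. Choose $\theta$ so that $c_1-\delta(\theta)\ge1-\theta$. Then $v\in[1-\theta,1]$ on $Z_{n+1}$, which completes the induction.

Thus $\operatorname{osc}_{Z_n}u\le(k_0/k_n)^\beta$ with $\beta=\log(1/\theta)/\log3$. A point $(s,y)$ with $s\le t_0$ lies in $Z_n$ once $t_0-s+1/\log(1/|y|)<1/k_n$. This proves (c). ∎

### Failure of Dini continuity

Let $j$ be the kernel of $\log(I-\Delta)$. Choose a measurable set $G$ such that both $G$ and its complement have positive measure in every ball. For $\varepsilon>0$, let
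$$b=1+\varepsilon\mathbf 1_G,\qquad J(x,y)=b(x)b(y)j(x-y).$$

Let $u_0\in L^2$, $t>N/(2\kappa)$ and $f=P_tu_0$. For small $\delta>0$ we have $Lf=P_{t-\delta}(LP_\delta u_0)$, with $LP_\delta u_0\in L^2$. By Theorem 1 and (c), both $f$ and $Lf$ are bounded and continuous.

Suppose that $f$ is locally Dini continuous. Then
$$F(x)=\int(f(x)-f(y))\,b(y)\,j(x-y)\,dy$$
converges absolutely. It is the locally uniform limit of the integrals over $|x-y|>r$, which are continuous in $x$. So $F$ is continuous.

Testing against $C_c^\infty$ shows that $Lf=bF$ almost everywhere. The continuous function $Lf$ therefore equals $F$ on one dense set and $(1+\varepsilon)F$ on another. Hence $F=0$ and $Lf=0$. Then $\mathcal E(f)=0$, so $f$ is constant, and $f=0$ because $f\in L^2$. Since $P_t$ is injective, $u_0=0$. This proves (d). ∎
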